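\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Assumption}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}

\def\eps{\varepsilon}
\def\Ba{\mathcal B}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\bh{\mathbf h}
\def\hh{\hat{\mathbf h}}
\def\be{\mathbf e}
\def\ff{\mathbf f}
\def\bp{\mathbf p}
\def\av#1{\langle #1\rangle}
\def\tn#1{|\!|\!|#1|\!|\!|}

\title{Validity of Darwin's theory of tides\\ for a gravitating viscoelastic sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
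\maketitle

\begin{abstract}
We consider a self-gravitating, radially stratified sphere and a pointlike companion. The sphere obeys the three dimensional equations of nonlinear Kelvin--Voigt viscoelasticity, and gravity is exactly Newtonian. We prove that, if the orbit is wide compared with the sphere, the solution exists for all future times, and its orbit and spin satisfy the secular equations of Darwin and Kaula with an error which is small uniformly in time. The initial eccentricity and obliquity are arbitrary, and the Love numbers are computed from the material. Every such solution tends to synchronous rotation. For a fixed viscosity we deduce that Hut's constant time lag law describes the whole evolution. For a large viscosity we prove that an open set of solutions is captured near the 3:2 resonance, stays there for a time comparable to the circularization time, and eventually leaves.
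\end{abstract}

\section{Introduction}

This paper is about the long time motion of a deformable planet and of a pointlike companion. We ask whether the equations which astronomers use for tidal evolution follow from continuum mechanics.

Those equations are due to Darwin \cite{darwin1,darwin2} and Kaula \cite{kaula}; see \cite{EW} for a review and \cite{BCL,CV} for their vectorial form. One computes the deformation from a linear quasistatic theory, as if the orbit were Keplerian and the rotation uniform. One then lets the resulting bulge act on the orbit and on the spin, and averages over a revolution. If the lag of the bulge is short, this gives the widely used model of \cite{alexander,mignard,hut}. Each step is formal, and the neglected terms act during a very large number of revolutions.

Bambusi and Haus \cite{BH} pointed out that the range of validity of this procedure is not known. Without using it, they proved that the synchronous orbit is locally asymptotically stable, for planar motions, finitely many modes of deformation and quadrupole gravity. In \cite{HB}, assuming well-posedness, compactness and a nondegeneracy condition, they showed that a bounded motion without collisions tends to a synchronous one, and they suggested that states like the 3:2 resonance of Mercury are either metastable or end in a collision. These results rest on LaSalle's principle, and give neither the time scales nor the path followed by the system. Ragazzo and Ruiz \cite{RR17,RR24} studied averaging and slow--fast dynamics in finite dimensional rheological models. For partial differential equations, Miao and Shahshahani \cite{MS} estimated the tidal energy acquired by two inviscid liquid bodies in an encounter, and \cite{FQEG} contains a numerical test of the theory on a network of damped springs. We know of no earlier derivation of the secular equations from the equations of a continuum.

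We give such a derivation here. The planet is a stable self-gravitating sphere of frame indifferent Kelvin--Voigt material. We make no truncation, no planar restriction and no quadrupole approximation, and we do not assume the planet to be very rigid. The small parameter is the ratio $\lambda=R/p$ between the radius of the planet and the semi-latus rectum of the orbit. The initial orbit is any ellipse; the initial spin has any direction and any rate comparable to the orbital frequency. There are three results.

\emph{The Darwin--Kaula equations hold for all times} (Theorem \ref{main}). The solution is global, its orbital elements and spin satisfy the secular equations up to an error $O(\lambda^2)$ relative to the tidal force, and it tends to synchronous rotation.

\emph{For a fixed planet, Hut's law is exact in the limit of wide orbits} (Theorem \ref{th.hut}). Let $m$ and $M$ be the masses of the planet and of the companion. The spin relaxes to the pseudo-synchronous one, and for all times the eccentricity is within $O(\lambda^{1/2})$ of the solution of
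\begin{equation}\label{hut.phys}
\frac{de}{d\tau}=-3k_2\Delta t\,\frac Mm\,\frac{G(M+m)R^5}{p^8}\,
\frac{(1-e^2)^{3/2}}{e}\Big(f_1-\frac{f_2^2}{f_5}\Big).
\end{equation}
Here the $f_i$ are Hut's polynomials in $e$, and the constant $k_2\Delta t>0$ is determined by the material.

\emph{For a very viscous planet the 3:2 resonance is metastable} (Theorem \ref{th.32}). An open set of solutions, not restricted to zero obliquity, is trapped near it for a number of revolutions of order $\lambda^{-5}$, and later escapes. This proves the metastability suggested in \cite{HB}, for a spherical planet at small eccentricity. Such states were found within the Darwin--Kaula theory in \cite{ME,CBLR,BCL,RR24}.

The main difficulty is to control a quasilinear free boundary problem for all times, accurately enough to see a friction which may be much weaker than the conservative tidal forces. In Section \ref{s.model} we introduce the model and separate rotation from deformation. In Section \ref{s.darwin} we construct Darwin's equations and state the main theorem. In Section \ref{s.def} we solve the Cauchy problem uniformly in the viscosity, and prove that the deformation forgets its past: it is close to the linear response to the \emph{osculating} Kepler motion. By spherical symmetry this response does not depend on the orientation of the planet, so only one fast angle is left and there are no small divisors. Section \ref{s.diss} completes the proof by averaging. Sections \ref{s.hut} and \ref{s.32} contain the two applications, and the Appendix contains the linear estimates.

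\section{The model and the coordinates}\label{s.model}

\subsection{General considerations}

We choose units in which the gravitational constant is $1$ and the material space is the unit ball $\Ba$. The planet has density $\rho$, mass $m$ and configuration $\zeta:\Ba\to\mathbb R^3$. The companion has mass $M$ and position $\mathbf Y$. Physical time is denoted by $\tau$. With $E=\frac12(\nabla\zeta^T\nabla\zeta-1)$, the Piola stress is
\[
P=\nabla\zeta\,\big(\partial_EW(x,E)+\nu\,\mathbb V(x,E)\,\partial_\tau E\big),\qquad \nu\ge1 .
\]
The case $\nu=1$ covers any fixed viscosity, and large $\nu$ allows relaxation times comparable to the orbital period. The equations of motion are
\begin{equation}\label{pde}
\begin{gathered}
\rho\,\partial_\tau^2\zeta=\operatorname{div}P
-\rho\int_\Ba\rho(\bar x)\frac{\zeta(x)-\zeta(\bar x)}{|\zeta(x)-\zeta(\bar x)|^3}\,d\bar x
-\rho M\frac{\zeta-\mathbf Y}{|\zeta-\mathbf Y|^3},\\
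Px=0\ \text{ on }\partial\Ba,\qquad
\partial_\tau^2\mathbf Y=\int_\Ba\rho\,\frac{\zeta-\mathbf Y}{|\zeta-\mathbf Y|^3}\,dx .
\end{gathered}
\end{equation}

\begin{hyp}
The functions $\rho>0$, $W$, $\mathbb V$ are smooth for $x\in\overline\Ba$ and $E$ near $0$, and $\mathbb V$ is a symmetric positive definite operator on symmetric matrices. They are invariant under the simultaneous rotation of $x$ and of the strain tensors.
\end{hyp}

Let $V_e(u)$ be the sum of the elastic and self-gravitational energies of the configuration $\zeta=x+u$. Put
\[
\cH=\Big\{u\in H^1(\Ba;\mathbb R^3):\int\rho u=0,\ \int\rho\,x\times u=0\Big\},\qquad \cX=\cH\cap W^{2,6}.
\]
As in \cite{BH}, the reference configuration is a stable, prestressed equilibrium.

\begin{hyp}
One has $dV_e(0)=0$, and $d^2V_e(0)(u,u)\ge c\|u\|_{\cH}^2$ for $u\in\cH$.
\end{hyp}

\begin{remark}
An example is $W=-p_0(x)\operatorname{tr}E+\mu_e|E|^2$, where $p_0$ is the hydrostatic pressure of the ball. By Korn's inequality the Assumption holds once $\mu_e$ exceeds a threshold depending on $\rho$.
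\end{remark}

\subsection{Adapted coordinates}

By the implicit function theorem, a configuration close to a rigid placement can be written uniquely as
\[
\zeta=\mathbf X+\Gamma(x+u),\qquad \Gamma\in SO(3),\quad u\in\cH\ \text{small}.
\]
This is Eckart's frame \cite{eckart}; in the language of \cite{BH} it is a local section of the bundle of configurations. Since $\cX\subset C^1$, the map $\zeta$ is an embedding when $u$ is small in $\cX$.

Let $1/\lambda$ be the semi-latus rectum of the initial osculating orbit, and put
\[
\eps=(m+M)\lambda^3,\qquad \theta=\nu\sqrt\eps,\qquad q=\frac M{m+M},\qquad r=\lambda(\mathbf Y-\mathbf X).
\]
Thus $\eps$ is the size of the tide, and $\theta$ compares the relaxation time with the orbital period. We use two times. The orbital time is $t=\sqrt\eps\,\tau$, with derivative denoted by a dot. The relaxation time is $s=t/\theta$, with derivative denoted by a prime. We also put
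\[
\iota=\frac\eps{\theta^2}\le1,\qquad \gamma=\frac\eps\theta\le\sqrt\eps,\qquad \delta=\frac{\lambda^2}\theta\le C\sqrt\lambda .
\]

\subsection{Equations of motion}

Let $[\xi]$ be the matrix of $\xi\times\cdot$, and define $\Omega$ by $\dot\Gamma=\Gamma[\Omega]$. The position of the companion in the frame of the body is $z=\Gamma^Tr$. The tidal potential is
\begin{equation}\label{psi}
\psi(z,y)=\frac1{\lambda^2}\Big(\frac1{|z-\lambda y|}-\frac1{|z|}-\lambda\frac{z\cdot y}{|z|^3}\Big)
=\frac12\,y\cdot T(z)y+\lambda\psi_3(z,y)+O(\lambda^2).
\end{equation}
Here $T(z)=|z|^{-3}(3\hat z\otimes\hat z-1)$, $\hat z=z/|z|$, and $\psi_3$ is a homogeneous harmonic cubic in $y$. The expansion can be differentiated. Put $\Psi=\int\rho\,\psi(\Gamma^Tr,x+u)\,dx$, which vanishes at $u=0$ by Newton's theorem.

Let $S$ be the angular momentum of the planet about $\mathbf X$, in orbital time. Let $I(u)$ be its matrix of inertia, with $I(0)=I_0$ scalar. Testing \eqref{pde} with rigid displacements gives
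\begin{gather}
\ddot r=-\frac r{|r|^3}+\frac{\lambda^2}m\nabla_r\Psi,\qquad \dot S=-q\,r\times\nabla_r\Psi,\qquad\dot\Gamma=\Gamma[\Omega],\label{ode}\\
\Gamma^TS=I(u)\Omega+\bp,\qquad \bp:=\theta^{-1}\int\rho\,u\times u'.\label{spin}
\end{gather}
Testing it with $\Gamma\varphi$, $\varphi\in\cH$, gives the following equation in $\cH^*$:
\begin{multline}\label{def}
\iota\rho u''+B(u)u'+dV_e(u)\\
=\rho\big(\eps q\nabla_y\psi(z,x+u)-\eps[\Omega]^2(x+u)-2\gamma\,\Omega\times u'-\gamma\,\Omega'\times u\big).
\end{multline}
Here $B(u)$ is the operator of the form $\int\mathbb V\,dE(u)v:dE(u)\varphi$. For small $u$ the two kinds of test functions span $H^1$, so \eqref{ode}--\eqref{def} are equivalent to \eqref{pde}.

The variables whose evolution we want to describe are $J=(\bh,\be,\omega)$, where
\[
\bh=r\times\dot r,\qquad \be=\dot r\times\bh-\hat r,\qquad \omega=S/I_0 .
\]
We write $e=|\be|$ for the eccentricity, $a=|\bh|^2/(1-e^2)$ for the semimajor axis, $n=a^{-3/2}$ for the mean motion, and $E_K=-1/(2a)$. The angular momentum
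\begin{equation}\label{angmom}
\bh+\frac{\lambda^2I_0}{mq}\,\omega
\end{equation}
is conserved, and the energy satisfies
\begin{equation}\label{energy}
\frac d{dt}\Big(\frac{mq}{\lambda^2}E_K-q\Psi+\frac12\int\rho|\dot u+\Omega\times(x+u)|^2+\frac{V_e(u)-V_e(0)}\eps\Big)
=-\frac\theta\eps(B(u)\dot u,\dot u).
\end{equation}

By a \emph{solution} we mean one for which, on bounded intervals of $s$, the following norm is finite and the three functions under the supremum are continuous in the respective spaces:
\[
\|u\|_\cY=\sup\big(\|u\|_\cX+\|u'\|_\cH+\iota\|u''\|_{L^2}\big)+\|u'\|_{L^2\cX}
+\iota^{1/2}\|u''\|_{L^2\cH}+\iota^{3/2}\|\rho u'''\|_{L^2\cH^*}.
\]
This regularity justifies \eqref{angmom} and \eqref{energy}.

\section{Darwin's equations}\label{s.darwin}

\subsection{Love numbers}

The operators $A=d^2V_e(0)$ and $B=B(0)$ from $\cH$ to $\cH^*$ are symmetric and coercive, the latter by Korn's inequality. For polynomials $f,g$ consider the linear response
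\[
K_s(f,g)=\big(\rho\nabla f,\ \exp(-sB^{-1}A)B^{-1}\rho\nabla g\big).
\]

\begin{lemma}\label{l.love}
The harmonic quadratics, the harmonic cubics and $|x|^2$ are mutually orthogonal for $K_s$. There is a nonzero positive measure $\mu$, with compact support in $(0,\infty)$, such that for traceless symmetric matrices $\sigma_1,\sigma_2$
\[
K_s\big(\tfrac12x\cdot\sigma_1x,\tfrac12x\cdot\sigma_2x\big)=K(s)\,\sigma_1:\sigma_2,\qquad K(s)=\int \exp(-\alpha s)\,d\mu(\alpha).
\]
\end{lemma}

\begin{proof}
The form $K_s$ is rotation invariant, so Schur's lemma gives the orthogonality and the existence of $K$. The operator $B^{-1}A$ is bounded, selfadjoint and strictly positive for the scalar product defined by $B$. We take for $\mu$ its spectral measure at $B^{-1}(\rho\sigma_1x)$, with $|\sigma_1|=1$. This vector is not zero because $\sigma_1x\in\cH$.
\end{proof}

We put
\begin{equation}\label{love}
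\hat K(\sigma)=\int\frac{d\mu(\alpha)}{\alpha+i\sigma},\qquad
b(\sigma)=-\operatorname{Im}\hat K(\sigma)=\int\frac{\sigma\,d\mu(\alpha)}{\alpha^2+\sigma^2},\qquad \beta=b'(0).
\end{equation}
Then $b(\sigma)/\sigma$ is comparable to $(1+\sigma^2)^{-1}$, and $\beta=\int_0^\infty sK(s)\,ds$. In the usual normalization, the Love number at the physical frequency $\sigma$ is $k_2=6\hat K(\nu\sigma)$, and $k_2\Delta t=6\beta\nu$.

\subsection{The secular equations}

For a matrix $\sigma$ let $L_\xi\sigma=[\xi]\sigma-\sigma[\xi]$, and let $\sigma^\circ$ be its traceless part. Given a state $\Xi=(r,\dot r,\omega)$ with $\bh\ne0$ and $e<1$, let $r_K(t)$ be the Kepler motion with initial data $(r,\dot r)$. Darwin's bulge and Darwin's force are
\begin{equation}\label{bulge}
\begin{gathered}
D(\Xi)=q\int_0^\infty K(s)\exp(\theta sL_\omega)\,T(r_K(-\theta s))\,ds-\hat K(0)(\omega\otimes\omega)^\circ,\\
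\ff(\Xi)=\nabla_r\big(T(r):D\big),
\end{gathered}
\end{equation}
where $D$ is held fixed in the differentiation. The derivatives of the Kepler flow grow polynomially in time, so these are smooth functions of $\Xi$ and of $\theta\ge0$. Denoting by $\av\cdot$ the time average over the Kepler orbit, define
\[
\cN(J)=-\av{r\times\ff},\qquad \cG(J)=\av{\ff\times\bh+\dot r\times(r\times\ff)}.
\]
The Darwin--Kaula equations, in the vectorial form of \cite{BCL,CV} and with the rotational bulge included, are
\begin{equation}\label{DK}
\dot\bh=-\frac{\eps\lambda^2}m\,\cN,\qquad\dot\be=\frac{\eps\lambda^2}m\,\cG,\qquad\dot\omega=\frac{\eps q}{I_0}\,\cN .
\end{equation}

\subsection{Statement of the main result}

Fix the functions $\rho,W,\mathbb V$, the mass $M$, and arbitrary numbers $\theta_0,w_0,d_0>0$ and $e_0<1$. Constants may depend on these, but not on $\lambda$, $\nu$ or time.

\begin{defi}
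An initial datum is \emph{admissible} if the traction $Px$ vanishes on $\partial\Ba$ and
\[
|\bh|=1,\qquad e\le e_0,\qquad|\omega|\le w_0,\qquad\|u\|_\cX+\|u'\|_\cX\le d_0\eps .
\]
\end{defi}

The condition $|\bh|=1$ is the definition of $\lambda$. The last condition says that the deformation has the size of a tide. For instance, $u=u'=0$ is allowed.

\begin{teo}\label{main}
There are $\lambda_0,C,c>0$ such that the following holds for $\lambda\le\lambda_0$, for all $\nu\ge1$ with $\theta\le\theta_0$, and for every admissible datum.
\begin{itemize}
\item[(i)] There is a unique solution for $0\le t<\infty$, and
\[
\|u\|_\cX\le C\eps,\qquad|\omega|\le C,\qquad\big||\bh|-1\big|\le C\lambda^2,\qquad e^2\le e(0)^2+C\lambda^2 .
\]
\item[(ii)] There are Lipschitz functions $\tilde\bh,\tilde\be,\tilde\omega$ with $|\tilde\bh-\bh|+|\tilde\be-\be|\le C\eps\lambda^2$ and $|\tilde\omega-\omega|\le C\eps$ such that, for almost every $t\ge0$,
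\begin{equation}\label{DKtrue}
\begin{gathered}
\frac{d\tilde\bh}{dt}=-\frac{\eps\lambda^2}m\big(\cN(J)+O(\lambda^2)\big),\qquad
\frac{d\tilde\be}{dt}=\frac{\eps\lambda^2}m\big(\cG(J)+O(\lambda^2)\big),\\
\frac{d\tilde\omega}{dt}=\frac{\eps q}{I_0}\big(\cN(J)+O(\lambda^2)\big).
\end{gathered}
\end{equation}
\item[(iii)] One has $e(t)^2\le C\exp(-c\eps\lambda^2\theta t)+C\delta$. As $t\to\infty$, $\dot u\to0$ in $H^1$ and $\dot z\to0$, so the planet stops deforming and the companion comes to rest in its frame. Moreover
\[
\limsup_{t\to\infty}\big(e+|\omega-n\hh|\big)\le C\eps .
\]
\end{itemize}
\end{teo}

\begin{remark}
The dissipative parts of $\cN$ and $\cG$ have size $\theta$. The errors in \eqref{DKtrue} are therefore smaller than the friction by the factor $\delta=O(\sqrt\lambda)$. For fixed $\theta$, Gronwall's lemma shows that $J$ is $O(\lambda^2)$-close to the solution of \eqref{DK} for times of order $1/\eps$, on which the spin evolves. Sections \ref{s.hut} and \ref{s.32} treat the much longer times on which the orbit evolves.
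\end{remark}

\section{Dynamics of the deformation}\label{s.def}

In this section we fix $e_1<1$ and $w_1>0$ and work in the compact set
\[
\cK=\{J:\ \tfrac12\le|\bh|\le2,\ e\le e_1,\ |\omega|\le w_1\}.
\]
Let $\cZ\subset\cH^*$ be the space of the functionals $\varphi\mapsto\int_\Ba f\cdot\varphi+\int_{\partial\Ba}g\cdot\varphi$ with $f\in L^6$ and $g\in W^{5/6,6}$, endowed with the quotient norm. For time dependent loads we use the norm
\[
\|F\|_\cF=\|F\|_{L^2\cZ}+\sup\|F\|_{\cH^*}+\iota^{1/2}\|F'\|_{L^2\cH^*}.
\]

The map $dV_e$ is smooth from a neighborhood of $0$ in $\cX$ to $\cZ$. For the elastic part this holds because $W^{1,6}$ is an algebra. For self-gravity, the inequality $|v(x)-v(\bar x)|\le\|\nabla v\|_\infty|x-\bar x|$ bounds the kernel of every derivative of the force by a multiple of $|x-\bar x|^{-2}$, so the force is smooth from $C^1$ to $L^\infty$. Likewise $B(u)$ depends smoothly on $u\in\cX$, both as an operator $\cX\to\cZ$ and as an operator $\cH\to\cH^*$.

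\subsection{The Cauchy problem}

Local existence for frame indifferent viscosities is studied in \cite{LM}. We need a version which is uniform in $\lambda$ and $\nu$ and can be iterated. Put $d(s)=\|u(s)\|_\cX+\|u'(s)\|_\cX$.

\begin{proposition}\label{p.cauchy}
There are $\ell\ge2$ and $d_*\ge d_0$ such that, for small $\lambda$, the following holds. If $J(0)\in\cK$, $d(0)\le d_*\eps$ and the initial traction vanishes, then there is a unique solution for $0\le s\le\ell$, and $\|u\|_\cY\le C\eps$. At some time $s_1\in[\ell-1,\ell]$ one has $d(s_1)\le d_*\eps$ and the traction vanishes.
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $\ell$ and $d_*$, and $C_\ell$ is independent of $d_*$. The constants in $O(\cdot)$ may depend on both.

\emph{Step 1: the initial acceleration.} Put $\Sigma=\Gamma^TS$. Differentiating \eqref{spin} we get
\begin{equation}\label{Oprime}
\gamma\Omega'=I(u)^{-1}\Big(\eps(\Gamma^T\dot S-\Omega\times\Sigma)-\iota\int\rho\,u\times u''-\gamma I(u)'\Omega\Big).
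\end{equation}
So $u''$ enters the right hand side of \eqref{def} only through an operator of norm $O(\eps^2)$ acting on $\iota u''$. Since the traction vanishes, at $s=0$ the functional $B(u)u'+dV_e(u)$ is a volume force of $L^6$ norm at most $Cd(0)$. Hence \eqref{def} determines $u''(0)=u_2$ in the $L^2$ closure of $\cH$, and $\iota\|u_2\|_{L^2}\le C(d_*+1)\eps$.

\emph{Step 2: the fixed point map.} Let $\mathcal U$ be the set of the $u$ having the given values of $u,u',u''$ at $s=0$ and satisfying $\|u\|_\cY\le C_1\eps$ on $[0,\ell]$, with $C_1$ to be chosen. For $u\in\mathcal U$ we have $\bp=O(\eps^2/\theta)=O(\eps^{3/2})$. Thus \eqref{ode}--\eqref{spin} is an $O(\eps)$ perturbation of the Kepler motion and of the uniform rotation, and it can be solved for $t\le\theta\ell\le\theta_0\ell$. With this solution define
\[
F[u]=\text{right hand side of \eqref{def}}\ -\ (dV_e(u)-Au)-(B(u)-B)u'.
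\]
The value $F_0$ of $F[u]$ at $s=0$ is the same for all $u\in\mathcal U$. It belongs to $\cZ$ and satisfies $F_0-Bu'(0)-Au(0)=\iota\rho u_2$. By Lemma \ref{l.lin}, the equation $\iota\rho\bar u''+B\bar u'+A\bar u=F[u]$ then has a solution $\bar u$ with the same three initial values. We look for a fixed point of $u\mapsto\bar u$.

\emph{Step 3: estimates.} For finite dimensional functions of $s$ we use the algebra norm $\tn f=\sup|f|+\iota^{1/2}\|f'\|_{L^2}$. The definition of $\cY$ gives
\[
\tn{I(u)-I_0}+\tn{I(u)'}=O(\eps),\qquad\tn\bp=O(\eps^{3/2}),\qquad
\tn{\iota\textstyle\int\rho\,u\times u''}=O(\eps^2).
\]
In the last estimate, the components of $\int\rho\,u\times u'''$ are pairings of $\rho u'''\in\cH^*$ with the projections on $\cH$ of the fields $\xi\times u$. The equations \eqref{ode} bound $z'$ and $\Sigma'$. Then \eqref{spin} and \eqref{Oprime} give
\begin{equation}\label{frame}
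\tn z+\tn\Omega\le C_\ell,\qquad\tn{\gamma\Omega'}=O(\eps).
\end{equation}
Since $H^1\subset L^6$, we have $\|\rho fv\|_\cF\le C_\ell\tn f\,\|u\|_\cY$ for $v=u$ and for $v=u'$. Therefore the first two terms on the right of \eqref{def} have $\cF$ norm at most $C_\ell\eps$, and the other two are $O(\gamma\eps)$. The term $dV_e(u)-Au$ is quadratic, hence $O(\eps^2)$. The same holds for $(B(u)-B)u'$, because
\[
\big\|\big((B(u)-B)u'\big)'\big\|_{L^2\cH^*}\le C\sup\|u\|_\cX\,\|u''\|_{L^2\cH}+C\|u'\|_{L^2\cX}\sup\|u'\|_\cH .
\]
We conclude that $\|F[u]\|_\cF\le C_\ell\eps+O(\eps^{3/2})$.

Now take two elements of $\mathcal U$ at distance $\Delta$. The coefficients of \eqref{ode}--\eqref{spin} differ by $O(\Delta)$, and by Gronwall's lemma so do the solutions. By the formulas just used, the two $z$ and the two $\Omega$ differ by $O(\Delta)$ in $\tn\cdot$, and the two $\gamma\Omega'$ differ by $O(\sqrt\eps\Delta)$. Every term of $F$ has a factor $\eps$ or $\gamma$, or is quadratic in $u$. Hence the two loads differ by $O(\sqrt\eps\Delta)$ in $\cF$.

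\emph{Step 4: conclusion.} Take for $C_1$ a large multiple of $d_*+C_\ell$. By Lemma \ref{l.lin}, $\mathcal U$ contains the solution of the linear equation with constant load $F_0$, and for small $\lambda$ the map $u\mapsto\bar u$ is a contraction of $\mathcal U$. The same Lipschitz estimate, used on short intervals, gives uniqueness among all solutions. By \eqref{lin.decay} there is a set of times $s_1\in[\ell-1,\ell]$ of positive measure at which
\[
d(s_1)\le C\exp(-\kappa\ell)(d_*+1)\eps+C_\ell\eps .
\]
Choose first $\ell$ and then $d_*$ so that the right hand side is at most $d_*\eps$. For almost all such $s_1$, the terms of \eqref{def} other than the stress are volume forces in $L^6$, so the traction vanishes.
\end{proof}

By iteration, the solution with an admissible datum exists as long as $J\in\cK$. During this time
\begin{equation}\label{apriori}
\|u\|_\cX+\|u'\|_\cH+|\gamma\Omega'|+|\Gamma\Omega-\omega|+|\nabla_r\Psi|\le C\eps ,
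\end{equation}
and $\|u\|_\cY\le C\eps$ on every interval of $s$ of unit length.

\subsection{The deformation follows the osculating motion}

\begin{proposition}\label{p.slave}
As long as $J\in\cK$,
\[
|\nabla_r\Psi-\eps\,\ff(r,\dot r,\omega)|\le C\eps\big(\lambda^2+\exp(-\kappa s)\big).
\]
\end{proposition}

\begin{proof}
Fix a time $t_0=\theta s_0$. Let $r_K(t)$ be the Kepler motion osculating at $t_0$, and put
\[
\Gamma_K(t)=\exp\big((t-t_0)[\omega(t_0)]\big)\Gamma(t_0),\qquad z_K=\Gamma_K^Tr_K,\qquad\Omega_K=\Gamma(t_0)^T\omega(t_0).
\]
By \eqref{apriori}, $(r,\dot r,\omega,\Gamma)$ solves the equations of this unperturbed motion up to $O(\eps)$. Over $\cK$, the differential of the unperturbed flow grows at most linearly in time. The nonlinear variation of constants formula gives, for $0\le s\le s_0$,
\begin{equation}\label{osc}
|z-z_K|+|\Omega-\Omega_K|\le C\eps(1+s_0-s)^2 .
\end{equation}
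Define, for all real $s$,
\[
F_K=\eps\rho\big(q\nabla_y\psi(z_K,x)-[\Omega_K]^2x\big),\quad
u_K(s)=\int_0^\infty\!\exp(-\bar sB^{-1}A)B^{-1}F_K(s-\bar s)\,d\bar s .
\]
Then $Bu_K'+Au_K=F_K$. Since $F_K$ is a smooth function of $t=\theta s$, the $j$-th derivative of $u_K$ in $s$ is $O(\eps\theta^j)$ in $\cH$.

The difference $v=u-u_K$ solves $\iota\rho v''+Bv'+Av=F[u]-F_K-\iota\rho u_K''$. We estimate the right hand side in $\cH^*$.
\begin{itemize}
\item By \eqref{osc}, the tidal and centrifugal terms of $F[u]$ differ from $F_K$ by $O(\eps^2(1+s_0-s)^2)$.
\item By \eqref{apriori}, the term $\gamma\Omega'\times u$ and the quadratic terms are $O(\eps^2)$.
\item The inertia $\iota u_K''$ is $O(\iota\eps\theta^2)=O(\eps^2)$.
\item In the Coriolis term write $u'=u_K'+v'$. The first part gives $O(\gamma\eps\theta)=O(\eps^2)$, and the second gives $O(\gamma\|v'\|_\cH)$.
\end{itemize}
We now use the energy inequality \eqref{lin.energy}, whose left hand side absorbs the last contribution. The initial energy is $O(\eps^2)$, so
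\begin{equation}\label{slaved}
\|u(s_0)-u_K(s_0)\|_\cH\le C\eps^2+C\eps\exp(-\kappa s_0).
\end{equation}

It remains to compute the force. One has $\Psi=(\rho\nabla_y\psi(z,x),u)+O(\eps^2)$, and this can be differentiated in $r$. Replace $u$ by $u_K(s_0)$, expand both occurrences of $\psi$ by \eqref{psi}, and write
\[
-[\Omega_K]^2x=\tfrac23|\Omega_K|^2x-(\Omega_K\otimes\Omega_K)^\circ x .
\]
By Lemma \ref{l.love}, the terms linear in $\lambda$ and the radial term give no contribution. Moreover
\[
\Gamma(t_0)\,T(z_K(t_0-\theta\bar s))\,\Gamma(t_0)^T=\exp(\theta\bar sL_\omega)\,T(r_K(t_0-\theta\bar s)).
\]
Thus we obtain $\eps\nabla_r(T(r):D)+O(\eps\lambda^2)$, with $D$ given by \eqref{bulge}. Since $\eps=O(\lambda^3)$, the Proposition follows from \eqref{slaved}.
\end{proof}

\section{Dissipative dynamics}\label{s.diss}

\subsection{Averaging}

\begin{lemma}\label{l.av}
Part (ii) of Theorem \ref{main} holds as long as $J\in\cK$.
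\end{lemma}

\begin{proof}
Let $j$ be a component of $J$. Put $\eps_j=\eps\lambda^2/m$ if it belongs to $\bh$ or $\be$, and $\eps_j=\eps q/I_0$ if it belongs to $\omega$. By \eqref{ode} and Proposition \ref{p.slave},
\[
\frac{dj}{dt}=\eps_j\big(g(\Xi)+g_1(t)+g_2(t)\big),\qquad|g_1|\le C\lambda^2,\quad|g_2|\le C\exp(-\kappa t/\theta).
\]
Here $g$ is smooth, and $\av g$ is the corresponding component of $(-\cN,\cG,\cN)$. Let $\Phi^t$ be the Kepler flow, extended by keeping $\omega$ constant, and define
\[
\chi(\Xi)=\frac n{2\pi}\int_0^{2\pi/n}t\,(g-\av g)(\Phi^t\Xi)\,dt .
\]
This function is smooth, also at $e=0$. An integration by parts shows that its derivative along $\Phi^t$ is $g-\av g$. Along the true motion its derivative is therefore $g-\av g+O(\eps)$. The function $\tilde\jmath=j-\eps_j\chi(\Xi)-\eps_j\int_0^tg_2$ has the required properties.
\end{proof}

\subsection{Properties of the secular field}

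Expand the tidal tensor along the Kepler orbit as
\[
T(r_K(t))=\sum_{k\in\mathbb Z}T_k\exp(iknt),\qquad T_k=\sum_{j=-2}^2T_{kj},\qquad L_\omega T_{kj}=ij|\omega|T_{kj}.
\]
If $\omega=0$ we decompose with respect to any axis. The tidal frequencies are $\sigma_{kj}=kn-j|\omega|$, and the first term of $D$ equals $q\sum\hat K(\theta\sigma_{kj})T_{kj}\exp(iknt)$. By the rotational covariance of $T$,
\begin{equation}\label{torque}
\xi\cdot\cN=-\av{L_\xi T:D},\qquad\cP:=\av{\dot r\cdot\ff}=\av{\dot T:D}.
\end{equation}
The rotational bulge contributes neither to $\cP$ nor to $\omega\cdot\cN$. So Parseval's identity gives the classical formulas
\begin{equation}\label{kaula}
\begin{gathered}
\omega\cdot\cN=q\sum_{k,j}j|\omega|\,b(\theta\sigma_{kj})|T_{kj}|^2,\\
\cD:=-\cP-\omega\cdot\cN=q\sum_{k,j}\sigma_{kj}\,b(\theta\sigma_{kj})|T_{kj}|^2 .
\end{gathered}
\end{equation}
Differentiating $1-e^2=-2E_K|\bh|^2$, we also get
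\begin{equation}\label{eG}
\be\cdot\cG=-|\bh|^2(\cD+\omega\cdot\cN)-2E_K\,\bh\cdot\cN .
\end{equation}

\begin{lemma}\label{l.sign}
There are $c,w_2>0$, depending on $e_1$ and $\theta_0$ but not on $w_1$, such that for $\frac12\le|\bh|\le2$, $e\le e_1$ and $\theta\le\theta_0$:
\begin{itemize}
\item[(a)] $\cD\ge c\,\theta e^2$;
\item[(b)] $\omega\cdot\cN\le-c\,\theta$ whenever $|\omega|\ge w_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\sigma b(\theta\sigma)\ge c\theta\sigma^2/(1+\sigma^2)\ge c\theta|\exp(i\pi\sigma/n)-1|^2$. Rotations preserve the norm $|T|=\sqrt6\,|r|^{-3}$, so
\begin{align*}
\cD&\ge c\theta\av{|\exp(-\pi L_\omega/n)\,T(r_K(t+\pi/n))-T(r_K(t))|^2}\\
&\ge c\theta\av{(|r_K(t+\pi/n)|^{-3}-|r_K(t)|^{-3})^2}.
\end{align*}
The last average is positive for $e>0$, and is asymptotic to $18a^{-6}e^2$ as $e\to0$.

(b) Let $|\omega|\ge1$. If $j\ne0$ and $|k|n\le|\omega|/2$, then $j\sigma_{kj}\le-|\omega|/2$ and $|\sigma_{kj}|\le3|\omega|$. Hence $j|\omega|\,b(\theta\sigma_{kj})\le-c\theta$. If $|k|n>|\omega|/2$, the same quantity is at most $C\theta k^2$. Therefore
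\[
\omega\cdot\cN\le-c\theta\sum_{k}\sum_{j\ne0}|T_{kj}|^2+C\theta\sum_{|k|n>|\omega|/2}k^2|T_k|^2 .
\]
The second sum tends to zero as $|\omega|\to\infty$, uniformly in the orbit. The first is the mean square of the part of $T(r_K)$ which is not symmetric about $\omega$. It could vanish only if $r_K$ were always parallel to $\omega$. By compactness it has a positive lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Global existence.} Define $\cK$ by $e_1=(1+e_0)/2$ and $w_1=\max(w_0,w_2)+2$, and then take $\lambda$ small. As long as $J\in\cK$, \eqref{angmom} gives $\big||\bh|-1\big|\le C\lambda^2$. In \eqref{energy} all the terms of the energy except the first are bounded, because $\|\dot u\|_\cH\le C\gamma$. Hence $E_K\le E_K(0)+C\lambda^2$, and so $e^2\le e(0)^2+C\lambda^2$. Finally, if $|\tilde\omega|\ge w_1-1$, Lemmas \ref{l.av} and \ref{l.sign}(b) give
\[
\frac d{dt}|\tilde\omega|^2\le\eps\theta(-c+C\delta)<0 .
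\]
So $J$ never reaches the boundary of $\cK$. This proves (i) and (ii).

\emph{Decay of the eccentricity.} The function
\[
U=\frac12-\frac{1-|\tilde\be|^2}{2|\tilde\bh|^2}+\frac{\lambda^2I_0}{2mq}|\tilde\omega|^2
\]
equals $e^2/2+O(\lambda^2)$. By \eqref{DKtrue}, \eqref{eG} and Lemma \ref{l.sign}(a),
\[
\dot U=\frac{\eps\lambda^2}m\big(-\cD+O(\lambda^2)\big)\le-c\eps\lambda^2\theta\,U+C\eps\lambda^4 .
\]
This gives the first statement of (iii).

\emph{The limit $t\to\infty$.} Now $\lambda$ and $\nu$ are fixed. We use LaSalle's argument, and we identify the nondissipating motions by the method of \cite{HB}. The energy is bounded below, so $\dot u\in L^2(0,\infty;\cH)$. Since $\ddot u$ is bounded in $L^2(t,t+1;\cH)$, it follows that $\dot u\to0$ in $\cH$.

Take any sequence $t_k\to\infty$. Along a subsequence, $u(t_k+\cdot)$ converges in $C^1(\overline\Ba)$ to a time independent $u_\infty$. The translates of $r,\dot r,\Gamma,S,\Omega$ converge locally uniformly to a smooth solution of \eqref{ode}--\eqref{spin} with $u=u_\infty$. Pass to the limit in \eqref{pde}, written in the frame of the body, in the sense of distributions. We find a vector $c(t)$ such that
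\[
q\nabla_y\psi(z(t),y)-([\dot\Omega]+[\Omega]^2)y-c(t)
\]
is independent of $t$ for $y$ in the open set $(\mathrm{id}+u_\infty)(\Ba)$. Thus the gradient of $|z(t)-\lambda y|^{-1}-|z(0)-\lambda y|^{-1}$ is affine in $y$ on an open set. By analyticity it is affine everywhere outside the poles, which forces $z(t)=z(0)$. Then $[\dot\Omega]+[\Omega]^2$ is constant. So is its symmetric part $[\Omega]^2$, and therefore so is $\Omega$. Since $\dot z=\Gamma^T\dot r-\Omega\times z$ passes to the limit and the sequence was arbitrary, $\dot z\to0$.

In a limit motion $\dot r=\omega_\infty\times r$, where $\omega_\infty=\Gamma\Omega=\omega+O(\eps)$ is constant. It is bounded away from zero because $|\bh|\ge1/2$. The first equation of \eqref{ode} becomes $\omega_\infty\times(\omega_\infty\times r)=-r/|r|^3+O(\eps)$. It gives $\omega_\infty\cdot r=O(\eps)$ and $|\omega_\infty|^2|r|^3=1+O(\eps)$. Hence $e=O(\eps)$ and $\omega=n\hh+O(\eps)$. \qed

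\section{The constant time lag regime}\label{s.hut}

Hut's polynomials \cite{hut} are
\begin{gather*}
f_1=1+\tfrac{31}2e^2+\tfrac{255}8e^4+\tfrac{185}{16}e^6+\tfrac{25}{64}e^8,\\
f_2=1+\tfrac{15}2e^2+\tfrac{45}8e^4+\tfrac5{16}e^6,\qquad f_5=1+3e^2+\tfrac38e^4 .
\end{gather*}
Put $w_H=f_2/f_5$ and
\[
g_H(e)=\frac{18\beta q}m\,\frac{(1-e^2)^{3/2}}e\Big(f_1-\frac{f_2^2}{f_5}\Big).
\]

\begin{teo}\label{th.hut}
In the setting of Theorem \ref{main}, let $e_H(\bar t)$ solve $de_H/d\bar t=-g_H(e_H)$ with $e_H(0)=e(0)$. Put $\eta=\theta+\delta$. Then for all $t\ge0$
\[
|e(t)-e_H(\eps\lambda^2\theta t)|\le C\eta,\qquad
|\omega(t)-w_H(e(t))\hh(t)|\le C\big(\exp(-c\eps\theta t)+\eta\big).
\]
If $\nu$ is fixed, then $\eta=O(\sqrt\lambda)$.
\end{teo}

In physical units the equation for $e_H$ is \eqref{hut.phys}.

\begin{proof}
We may assume that $\eta$ is small, since otherwise the estimates are trivial. From \eqref{bulge},
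\[
D=\hat K(0)\big(qT-(\omega\otimes\omega)^\circ\big)-q\beta\theta(\dot T-L_\omega T)+O(\theta^2).
\]
Along a Kepler orbit one has
\begin{gather*}
\dot T=-3\frac{r\cdot\dot r}{|r|^2}\,T+L_{\bh/|r|^2}T,\qquad
\av T=-\tfrac32\av{|r|^{-3}}(\hh\otimes\hh)^\circ,\\
L_\xi T:T=0,\qquad L_\xi T:L_{\bar\xi}T=18|r|^{-6}(\xi\times\hat r)\cdot(\bar\xi\times\hat r).
\end{gather*}
Inserting these in \eqref{torque} we get
\begin{gather}
\cN=\cN_0-18q\beta\theta\,\av{|r|^{-6}(1-\hat r\otimes\hat r)}(\omega-\omega_H)+O(\theta^2),\label{Nhut}\\
\cN_0=-3\hat K(0)\av{|r|^{-3}}(\omega\cdot\hh)\,\hh\times\omega,\qquad
\omega_H=\frac{\av{|r|^{-8}}}{\av{|r|^{-6}}}\,\bh .\label{N0}
\end{gather}
Let $\phi$ be the true anomaly, put $p=1+e\cos\phi$, and denote by a bar the mean over $\phi$. If $|\bh|=1$, then $|r|=1/p$ and $\av f=n\,\overline{fp^{-2}}$. Direct integration gives
\[
\overline{p^4}=f_5,\qquad\overline{p^6}=f_2,\qquad\overline{p^8}+3e^2\,\overline{p^6\sin^2\phi}=f_1 .
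\]
In general, therefore, $\omega_H=|\bh|^{-3}w_H(e)\hh$, which is a smooth function of $(\bh,\be)$.

\emph{The spin.} Let $\varpi=\tilde\omega-\omega_H(\tilde\bh,\tilde\be)$. By \eqref{DKtrue}, $\dot\varpi=(\eps q/I_0)(\cN+O(\lambda^2))$. The precession $\cN_0$ is much larger than the friction, but it is a bounded multiple of $\hh\times\varpi+O(\eps)$, so it does not contribute to leading order to $\varpi\cdot\dot\varpi$. The matrix in \eqref{Nhut} is uniformly positive definite. Hence
\[
\frac d{dt}|\varpi|^2\le\eps\big(-c\theta|\varpi|^2+C(\theta^2+\lambda^2)|\varpi|\big),
\]
which proves the estimate on $\omega$.

\emph{The eccentricity.} Write $\cG=\cG_0(J)+\theta\cG_1(J,\theta)$ with $\cG_1$ smooth. At $\theta=0$ we have $\cD=0$ and $\cN=\cN_0$, which is orthogonal to $\omega$ and $\bh$. So \eqref{eG} gives $\be\cdot\cG_0=0$. At $|\bh|=1$ and $\omega=\omega_H$, \eqref{eG}, \eqref{Nhut} and \eqref{kaula} give
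\[
\be\cdot\cG_1(J,0)=-q\beta\av{|\dot T-L_\omega T|^2}
=-18q\beta n\Big(f_1-\frac{f_2^2}{f_5}\Big)=-me\,g_H(e).
\]
By the Cauchy--Schwarz inequality $f_2^2\le f_5\,\overline{p^8}$, so $g_H>0$ on $(0,1)$. Since $f_1-f_2^2/f_5=\frac72e^2+O(e^4)$, the function $g_H$ is smooth on $[0,1)$, with $g_H(0)=0$ and $g_H'(0)>0$.

On a circular orbit the integrand defining $\cG$ changes sign after half a period, so $\cG=O(e)$. Consequently, when we differentiate $|\tilde\be|$, we can replace the direction of $\tilde\be$ by that of $\be$ at the cost of an error $O(\eps\lambda^2)$ in $\cG$. In the time $\bar t=\eps\lambda^2\theta t$ we obtain, almost everywhere,
\[
\frac{d|\tilde\be|}{d\bar t}=-g_H(|\tilde\be|)+O\big(\eta+\exp(-c\bar t/\lambda^2)\big).
\]
The integral of the exponential is $O(\lambda^2)=O(\eta)$. Choose $e_\flat>0$ such that $g_H'\ge c>0$ on $[0,e_\flat]$. Within a bounded time $\bar t$, $e_H$ falls below $e_\flat/2$, and up to that time Gronwall's lemma gives $|\tilde\be|-e_H=O(\eta)$. Afterwards the equation is contracting on $[0,e_\flat]$. Thus the difference remains $O(\eta)$ forever, and $|\tilde\be|$ remains in that interval.
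\end{proof}

\section{Metastability of the 3:2 resonance}\label{s.32}

In this section $\theta$ is large and fixed, and $\theta_0=\theta$. Since $\nu=\theta/\sqrt\eps$, the relaxation time is a large multiple of the orbital period. The spin moves faster than the orbit by the factor $\lambda^{-2}$. Following the slow--fast picture of \cite{RR24}, we first study the equation $\dot\omega=\cN(\bh,\be,\omega)$ with $\bh$ and $\be$ frozen.

\begin{lemma}\label{l.32}
There is an absolute constant $e_*>0$ with the following property. Let $0<e_-<e_*$, and let $\theta$ be large enough. For $|\bh|=1$ and $e_-/2\le e\le e_*$, the frozen equation has an equilibrium $w_*(e)\hh$, depending smoothly on $e$, such that:
\begin{itemize}
\item[(1)] $0<\frac32n-w_*\le C\theta^{-2}$, with $C$ independent of $\theta$;
\item[(2)] its basin of attraction contains the segment $[\frac32n,\frac74n]\hh$;
\item[(3)] the three eigenvalues of the linearization have negative real part.
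\end{itemize}
\end{lemma}

\begin{proof}
The rotation by $\pi$ about $\hh$ does not change $T(r_K(t))$, so $\cN$ commutes with it. Hence the axis $\omega=w\hh$ is invariant. On this axis the linearization splits into an axial entry and a transversal $2\times2$ block.

Define the real Hansen coefficients by $(a/|r|)^3\exp(ij\phi)=\sum_kX_{k,j}\exp(iknt)$, with time counted from the pericenter. For $\omega=w\hh$, $w>0$, one has $T_{k,\pm1}=0$ and
\[
|T_{k0}|^2=\tfrac32a^{-6}X_{k,0}^2,\qquad|T_{k2}|^2=|T_{-k,-2}|^2=\tfrac94a^{-6}X_{k,2}^2 .
\]
From $|r|/a=1-e\cos nt+O(e^2)$ and $\phi=nt+2e\sin nt+O(e^2)$ we get
\[
X_{j,j}=1+O(e^2),\qquad\sum_{k\ne j}X_{k,j}^2=O(e^2)\quad(j=0,2),\qquad X_{3,2}=\tfrac72e+O(e^2).
\]
Let $\mu_0$ be the total mass of $\mu$. By \eqref{love}, $b(\sigma)=\mu_0/\sigma+O(\sigma^{-3})$ and $b'(\sigma)=O(\sigma^{-2})$ at infinity.

\emph{The axis.} By \eqref{kaula},
\[
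\hh\cdot\cN=9qa^{-6}\Theta(w),\qquad\Theta(w)=\sum_kX_{k,2}^2\,b(\theta(kn-2w)).
\]
For $\frac54n\le w\le\frac74n$, put $x=\theta(3n-2w)$. Then
\[
\Theta=X_{3,2}^2\,b(x)+\frac{\mu_0}\theta\Big(\frac1{2n-2w}+O(e^2)\Big)+O(\theta^{-3}).
\]
If $e_*$ is small, the sum of the terms with $k\ne3$ is negative and of exact order $1/\theta$, and its derivative in $w$ is $O(1/\theta)$. So $\Theta<0$ for $x\le0$. Fix $x_0>0$ such that $b'\ge\beta/2$ on $[0,x_0]$. For large $\theta$ we have $\partial_w\Theta<0$ on $0\le x\le x_0$, and $\Theta>0$ at $x=x_0$. In this interval there is thus a unique zero $w_*$, and it has $x=O(1/\theta)$. This proves (1) and (2), and shows that the axial eigenvalue is negative.

\emph{The determinant of the transversal block.} Let $\Pi_j$ be the spectral projections of $L_\omega$, and put $g_k=\sum_j\hat K(\theta\sigma_{kj})\Pi_j$. By \eqref{torque},
\[
\xi\cdot\cN=\xi\cdot\cN_0+q\sum_k(T_k,L_\xi g_kT_k),
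\]
where $\cN_0$ is given by \eqref{N0} and the Hermitian product is antilinear in the first factor. If $\omega$ is tilted by a small rotation $\exp[\alpha]$, then to first order $\omega$ changes by $w\,\alpha\times\hh$ and $g_k$ changes by the commutator $[L_\alpha,g_k]$.

At $w=w_*$ the only small frequencies are those with $(k,j)=(0,0)$ or $\pm(3,2)$. Thus $g_k=O(1/\theta)$ for $k\ne0,\pm3$, and $g_0=\hat K(0)\Pi_0+O(1/\theta)$. The terms $k=\pm3$ contribute $O(\hat K(0)e^2)$ to the block, with an absolute constant. For the tilted axis, $\Pi_0T_0=-\frac32\av{|r|^{-3}}(\hat\omega\otimes\hat\omega)^\circ+O(|\alpha|^2)$. So the term $k=0$ has the same form and sign as the rotational bulge. Therefore the block is
\[
\xi\mapsto-3\hat K(0)\av{|r|^{-3}}\Big(w+\frac{3q\av{|r|^{-3}}}{2w}\Big)\hh\times\xi ,
\]
up to errors $O(\hat K(0)e^2)+O(1/\theta)$. Its determinant is positive.

\emph{The trace of the transversal block.} The term $\cN_0$ does not contribute. Take an oriented orthonormal frame with third vector $\hh$, and let $L_1,L_2,L_3$ be the corresponding generators. Since $[L_1,L_2]=L_3$, the trace is
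\begin{multline*}
\frac qw\sum_k\big(T_k,(L_1[L_2,g_k]-L_2[L_1,g_k])T_k\big)\\
=\frac{\hh\cdot\cN}w+\frac q{2iw}\sum_k\big(T_k,(L_+g_kL_--L_-g_kL_+)T_k\big),
\end{multline*}
where $L_\pm=L_1\pm iL_2$. The first term vanishes at the equilibrium. One has $L_+^*=-L_-$, the operator $L_\mp$ changes $j$ into $j\pm1$, and $|L_\mp T_{kj}|^2=(6-j(j\pm1))|T_{kj}|^2$. Taking the real part, we find that the trace equals
\begin{align*}
&\frac q{2w}\sum_{k,j}\Big((6-j(j+1))\,b(\theta\sigma_{k,j+1})-(6-j(j-1))\,b(\theta\sigma_{k,j-1})\Big)|T_{kj}|^2\\
&\qquad=\frac{9q}{wa^6}\sum_k(X_{k,0}^2-X_{k,2}^2)\,b(\theta(kn-w))\\
&\qquad=\frac{9q\mu_0}{wa^6n\theta}\Big(-\frac23-2+O(e^2)+O(\theta^{-2})\Big).
\end{align*}
It is negative, and (3) follows.
\end{proof}

Let $\cD_*(e)$ be the value of $\cD$ at this equilibrium. It is positive by Lemma \ref{l.sign}(a).

\begin{teo}\label{th.32}
Let $0<e_-<e_+<e_*$, and fix $\theta$ as in Lemma \ref{l.32}. There are $c_0,c,C>0$ such that the following holds for small $\lambda$. Take an admissible datum with $e_-<e(0)\le e_+$ and with $\omega(0)$ within distance $c_0$ of the segment $[\frac32n,\frac74n]\hh$. Let $e_R(\bar t)$ solve
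\[
\frac{de_R}{d\bar t}=-\frac{\cD_*(e_R)}{m\,e_R},\qquad e_R(0)=e(0),
\]
and let $\bar t_*>0$ be the time at which it reaches $e_-$. Then for $0\le t\le\bar t_*/(\eps\lambda^2)$
\[
|\omega(t)-w_*(e(t))\hh(t)|\le C\big(\exp(-c\eps t)+\lambda^2\big),\qquad|e(t)-e_R(\eps\lambda^2t)|\le C\lambda^2 .
\]
Nevertheless $\limsup_{t\to\infty}|\omega-n\hh|\le C\eps$.
\end{teo}

\begin{proof}
Use the time $\eps qt/I_0$. By \eqref{DKtrue}, $\tilde\omega$ solves the frozen equation up to $O(\lambda^2)$, while $\tilde\bh$ and $\tilde\be$ move with speed $O(\lambda^2)$. Basins of attraction are open and the set of initial orbits is compact. So, for small $c_0$, Lemma \ref{l.32} and Gronwall's lemma show that $\varpi=\tilde\omega-w_*(|\tilde\be|)\tilde\bh/|\tilde\bh|$ enters any prescribed neighborhood of $0$ in a bounded time.

Let $\mathsf A(\bh,\be)$ be the linearization at the equilibrium, and let $\mathsf P>0$ solve $\mathsf A^T\mathsf P+\mathsf P\mathsf A=-1$. This matrix is a smooth function of $(\bh,\be)$, and we extend it smoothly to a neighborhood of its domain. Put $Q=\varpi\cdot\mathsf P(\tilde\bh,\tilde\be)\varpi$. While $\varpi$ is small and $e_-/2\le e\le e_*$, we have $\dot Q\le\eps(-cQ+C\lambda^4)$. This gives the estimate on $\omega$ as long as $e\ge e_-/2$; the bound $e\le e_*$ follows from Theorem \ref{main}(i).

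During this time $\cN=O(\lambda^2+\exp(-c\eps t))$. By \eqref{eG}, in the time $\bar t=\eps\lambda^2t$,
\[
\frac{d|\tilde\be|}{d\bar t}=-\frac{\cD_*(|\tilde\be|)}{m|\tilde\be|}+O\big(\lambda^2+\exp(-c\bar t/\lambda^2)\big).
\]
Gronwall's lemma gives the estimate on $e$, which in turn shows that $e>e_-/2$ up to $\bar t_*$. The last statement is contained in Theorem \ref{main}(iii).
\end{proof}

\begin{remark}
The resonance is a capture of the rotation rate, within $O(\theta^{-2})$ of $\frac32n$. It is not a locking of the phase, since our planet has no permanent triaxiality. We have not computed $e_*$, so we make no claim about the actual eccentricity of Mercury. However, the proof of the two estimates in Theorem \ref{th.32} applies, at any eccentricity, to every branch of linearly stable equilibria $w(e)\hh$ of the frozen equation.
\end{remark}

\appendix
\section{The linear problem}

We use the following classical result (\cite{ADN}; see \cite{SS} for the case of elasticity). Suppose that a sesquilinear form $\int_\Ba\mathbb A(x)\nabla u:\nabla\bar\varphi$ has smooth coefficients and satisfies G\aa rding's inequality on $H^1(\Ba;\mathbb C^3)$. Then its traction problem is elliptic and satisfies the complementing condition. It defines a Fredholm operator of index zero from $W^{2,6}(\Ba)$ to $L^6(\Ba)\times W^{5/6,6}(\partial\Ba)$.

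\begin{lemma}\label{l.ell}
The operator $B$ is an isomorphism from $\cX$ to $\cZ$. There is $\kappa>0$ such that $\exp(-sB^{-1}A)$ has norm at most $C\exp(-2\kappa s)$ on $\cH$ and on $\cX$, for $s\ge0$.
\end{lemma}

\begin{proof}
The self-gravitational part of $d^2V_e(0)(u,u)$ is bounded by
\[
C\iint\frac{|u(x)-u(\bar x)|^2}{|x-\bar x|^3}\,dx\,d\bar x\le C\|u\|_{H^{1/2}}^2,
\]
so it is a compact form on $H^1$. It is also compact as an operator $W^{2,6}\to L^6$, being bounded from $C^1$ to $L^\infty$. Let $\operatorname{Re}\alpha\ge0$. The real part of $A+\alpha B$ is coercive on $\cH$, which has finite codimension in $H^1$. So the local part of $A+\alpha B$ satisfies G\aa rding's inequality, and the full traction problem is Fredholm of index zero.

By the invariance of $V_e$ and by $dV_e(0)=0$, both forms vanish when one argument is an infinitesimal rigid displacement. Hence the kernel consists exactly of these displacements, and the range is their annihilator. This means that $A+\alpha B:\cX\to\cZ$ is an isomorphism. The same argument applies to $B$. Thus $B^{-1}A$ is bounded on $\cX$, as it is on $\cH$, and in both spaces its spectrum lies in the open right half plane.
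\end{proof}

Let $v$ be a finite energy solution of $\iota\rho v''+Bv'+Av=G$, with $0<\iota\le1$. For a small constant $\kappa_1$ put
\[
\mathsf E=\frac\iota2\int\rho|v'|^2+\frac12(Av,v)+\kappa_1\Big(\iota\int\rho\,v'\cdot v+\frac12(Bv,v)\Big).
\]
This is equivalent to $\iota\|v'\|_{L^2}^2+\|v\|_\cH^2$, uniformly in $\iota$. Its derivative is
\[
-(Bv',v')+\kappa_1\iota\int\rho|v'|^2-\kappa_1(Av,v)+(G,v'+\kappa_1v).
\]
Decreasing $\kappa$ if necessary, we get
\begin{equation}\label{lin.energy}
\mathsf E'+4\kappa\mathsf E+c\|v'\|_\cH^2\le C\|G\|_{\cH^*}^2 .
\end{equation}

\begin{lemma}\label{l.lin}
Let $0<\iota\le1$, $u_0\in\cX$, $u_1\in\cH$, and let $\|F\|_\cF$ be finite on $[0,\ell]$. Suppose that $F(0)-Bu_1-Au_0=\iota\rho u_2$ with $u_2$ in the $L^2$ closure of $\cH$. Put $d=\|u_0\|_\cX+\|u_1\|_\cH+\iota\|u_2\|_{L^2}$. Then $\iota\rho u''+Bu'+Au=F$ has a unique solution in $\cY$ with $(u,u',u'')(0)=(u_0,u_1,u_2)$, and $\|u\|_\cY\le C(d+\|F\|_\cF)$. If $\ell\ge1$, then
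\begin{equation}\label{lin.decay}
\sup_{[\ell-1,\ell]}\|u\|_\cX+\|u'\|_{L^2(\ell-1,\ell;\cX)}\le C\exp(-\kappa\ell)\,d+C\|F\|_\cF .
\end{equation}
The constants do not depend on $\iota$ or $\ell$.
\end{lemma}

\begin{proof}
By Galerkin's method \cite[Ch.~XVIII]{DL}, the equation with load $F'$ and data $(u_1,u_2)$ has a unique solution $v\in C(\cH)$ with $v'\in C(L^2)\cap L^2\cH$. By the compatibility condition, $u=u_0+\int_0^sv$ solves the given equation.

Apply \eqref{lin.energy} to $u$ and to $\iota^{1/2}u'$. This bounds $\|u'\|_{L^2\cH}$, $\iota\sup\|u''\|_{L^2}$ and $\iota^{1/2}\|u''\|_{L^2\cH}$ by $C(d+\|F\|_\cF)$. The identities
\[
Bu'=F-Au-\iota\rho u'',\qquad\iota\rho u'''=F'-Bu''-Au'
\]
then bound $\sup\|u'\|_\cH$ and $\iota^{3/2}\|\rho u'''\|_{L^2\cH^*}$. Finally,
\[
u'+B^{-1}Au=B^{-1}(F-\iota\rho u''),
\]
and the right hand side is bounded in $L^2\cX$, because $\cH\subset L^6$. Duhamel's formula and Lemma \ref{l.ell} bound $\sup\|u\|_\cX$ and $\|u'\|_{L^2\cX}$. Repeating these estimates with the weight $\exp(-\kappa(\ell-s))$ gives \eqref{lin.decay}.
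\end{proof}

\end{document}
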